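\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A short proof of the invariance principle]
{A short proof of the invariance principle\\ for quasi-isometric centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crovisier and Poletti have shown that, for a $C^1$ partially hyperbolic
diffeomorphism acting quasi-isometrically on its center leaves, an ergodic
measure whose entropy equals its unstable entropy has center conditional
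measures that are invariant under unstable holonomies. We give a short proof of
this theorem, including the existence of the holonomies. It combines a
pseudo-distance preserved by both the dynamics and the holonomies with Jensen's
inequality and the martingale convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

An invariant measure of a partially hyperbolic diffeomorphism induces
conditional measures on the leaves of each invariant foliation. An
\emph{invariance principle} says that they are rigid when the center direction
produces no entropy: the unstable holonomies then send the center conditional
measures to one another. Crovisier and Poletti~\cite{CP} have established such a
principle for a class of systems whose center leaves may be non-compact. They
applied it to the measures of maximal entropy and to the physical measures of
diffeomorphisms close to the time-one map of an Anosov flow. The purpose of this
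note is to prove their theorem, under the same hypotheses, by a much shorter
argument.

\medskip

Throughout, $f$ is a $C^1$ diffeomorphism of a closed manifold $M$ and is
\emph{partially hyperbolic}: for some continuous invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ and some Riemannian metric, all unit vectors
$v^*\in E^*(x)$ satisfy
$$\|Df\,v^s\|<\min(1,\|Df\,v^c\|),\qquad \|Df\,v^u\|>\max(1,\|Df\,v^c\|).$$

\subsection{Center leaves and unstable holonomies}
The bundle $E^u$ is tangent to an invariant foliation $\cW^u$. One calls $f$
\emph{dynamically coherent} when $E^s\oplus E^c$ and $E^c\oplus E^u$ are also
tangent to invariant foliations $\cW^{cs}$ and $\cW^{cu}$. These intersect along
a center foliation $\cW^c$, and each leaf of $\cW^{cu}$ carries the two
transverse foliations $\cW^c$ and $\cW^u$. We write $d^*$ for the length
distance in the leaves of $\cW^*$.

\begin{definition}[\cite{CP}]
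A dynamically coherent $f$ is \emph{quasi-isometric in the center} when, for
some constants $K_0\geq 1$ and $c_0>0$, the inequalities
\begin{equation}\label{e.qi}
K_0^{-1}d^c(x,y)-c_0\leq d^c(f^nx,f^ny)\leq K_0d^c(x,y)+c_0
\end{equation}
hold for all $x\in M$, $y\in\cW^c(x)$ and $n\in\ZZ$.
\end{definition}

For these systems, the unstable holonomy between typical center leaves is
globally defined. The main result cannot be stated without this fact, so we will
prove it as well.

\begin{ltheorem}[Crovisier--Poletti]\label{t.holonomy}
Assume that $f$ is quasi-isometric in the center and preserves a probability
measure $\mu$. There is an invariant Borel set $X$ with $\mu(X)=1$, which is a
union of center leaves, such that $\cW^c(x)\cap\cW^u(y)$ is a single point
whenever $x\in X$ and $y\in\cW^{cu}(x)$.

For $x,y\in X$ in the same leaf of $\cW^{cu}$, the map
$\fh^u_{x,y}\colon\cW^c(x)\to\cW^c(y)$ which sends $z$ to the point of
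$\cW^c(y)\cap\cW^u(z)$ is a homeomorphism.
\end{ltheorem}

\subsection{The invariance principle}
The disintegration of $\mu$ along $\cW^c$ is a family of Radon measures
$\mu^c_x$ on the leaves $\cW^c(x)$, each defined up to a positive factor. We
write $\propto$ for equality up to such a factor. The family is
\emph{u-invariant} if there is a full measure subset of $X$ on which
$$\cW^{cu}(x)=\cW^{cu}(y)\quad\Longrightarrow\quad
(\fh^u_{x,y})_*\mu^c_x\propto\mu^c_y.$$
Let $h(f,\mu)$ be the entropy of $\mu$ and let $h^u(f,\mu)$ be its
Ledrappier--Young entropy along $\cW^u$ (see Section~\ref{ss.notation}).

\begin{maintheorem}[Crovisier--Poletti]
Consider a $C^1$ partially hyperbolic diffeomorphism $f$ which is
quasi-isometric in the center. Every ergodic measure $\mu$ such that
$h(f,\mu)=h^u(f,\mu)$ has a u-invariant center disintegration.
\end{maintheorem}

Results of this type were obtained by Ledrappier~\cite{Le86} for linear cocycles
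and by Avila and Viana~\cite{AV} for smooth cocycles with compact fibers, under
a hypothesis on the Lyapunov exponents. The formulation by entropy is due to
Tahzibi and Yang~\cite{TY}, for compact center leaves. To our knowledge,
\cite{CP} contains the only earlier proof of the statement above. The
survey~\cite{MP} explains the case of skew products and refers to~\cite{CP} for
the general one. Tong~\cite{To} shows that, in the $C^1$ setting, non-positive
center exponents imply $h(f,\mu)=h^u(f,\mu)$, and then invokes~\cite{CP}.

Ledrappier's survey~\cite[Section~6]{Le26} also treats quasi-isometric centers,
for $C^{1+\alpha}$ systems and from the side of Lyapunov exponents. It takes the
product structure of the center-unstable leaves from~\cite{CP} and works with
auxiliary sets indexed by a large parameter $t$. This suggested the truncation
of the center leaves used below. We could consult only part of that section, and
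we claim no priority for the truncation itself.

\subsection{Strategy and organization}
By Theorem~\ref{t.holonomy}, the trace of $X$ on a center-unstable leaf is the
product of a center factor and an unstable factor. We have to show that the
center-unstable conditional measure $\mu^{cu}_x$ is a product measure.

In Section~\ref{s.holonomy} we prove Theorem~\ref{t.holonomy} and observe that
$$D(x,y)=\limsup_{n\to+\infty}d^c(f^{-n}x,f^{-n}y)$$
is exactly preserved by $f$ and by the unstable holonomies. The product of a
$D$-ball with an atom of the partition which defines $h^u(f,\mu)$ is therefore a
rectangle whose center side is unchanged by the dynamics.

These rectangles overlap, and we do not try to arrange them into a partition. In
Section~\ref{s.entropy} we only use them to project $\mu^{cu}_x$ to the unstable
leaf of $x$. The projected masses of the successive atoms decay at an
exponential rate at most $h(f,\mu)$. If $h(f,\mu)=h^u(f,\mu)$, Jensen's
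inequality forces the projection to be the unstable conditional measure. This is
the scheme by which Ledrappier~\cite{Le84} and Ledrappier and
Young~\cite[Part~I]{LY} recognize SRB measures. For compact center leaves it
reduces essentially to the argument of~\cite{TY}.

In Section~\ref{s.product} we let the radius of the $D$-ball go to infinity and
find that the unstable conditional measures in a center-unstable leaf are all
equivalent. Hence $\mu^{cu}_x$ is almost a product on thin rectangles. Thin
rectangles are preimages of the initial ones, so it is exactly a product. The
first of these two implications is the ``merging of opinions'' of Blackwell and
Dubins~\cite{BD}. The second is a Hopf argument, as in the product lemmas of
homogeneous dynamics~\cite{EK,Li}.

This replaces the constructions of~\cite[Sections~2--5]{CP}: the long boxes with
a fibered product structure, the transverse entropy, the H\"older estimate and
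the small boundary condition along center-stable leaves, and the sequence of
partitions with its covering properties. No statement of~\cite{CP} is used.

\subsection{Notations and classical facts}\label{ss.notation}
Besides the theorems of Birkhoff and Shannon--McMillan--Breiman and the
martingale convergence theorem, we rely on the following facts. None of them
involves~\eqref{e.qi}. Here $*\in\{c,u,cu\}$.

\subsubsection{Plaques}
We set $d^*=+\infty$ between different leaves and write $B^*_r(x)$ for the open
$d^*$-balls. For subsets of a leaf, the words ``bounded'', ``diameter'' and
``neighborhood'' refer to $d^*$. Closed $d^*$-balls are compact in their leaf,
and the sets $\{d^*\leq r\}$ are compact in $M\times M$. We fix
$\lambda\in(0,1)$ such that $d^u(f^{-1}x,f^{-1}y)\leq\lambda\, d^u(x,y)$.

Small plaques vary continuously in the $C^1$ topology, and $\cW^c,\cW^u$ are
transverse inside $\cW^{cu}$. So there are $0<\varepsilon_1<\varepsilon_0$ with
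the following properties, where $d$ is the distance on $M$.
\begin{itemize}
\item[(G1)] If $d^{cu}(x,y)<\varepsilon_0$, then $d^{cu}(x,y)\leq 2d(x,y)$.
\item[(G2)] If $d^{cu}(x,y)\leq\varepsilon_1$, then
$B^u_{\varepsilon_0}(x)\cap B^c_{\varepsilon_0}(y)$ is a single point $[x,y]$.
The functions $d^u(x,[x,y])$ and $d^c(y,[x,y])$ are continuous on the compact
set $\{d^{cu}\leq\varepsilon_1\}$.
\end{itemize}

\subsubsection{Disintegrations}
We write $m(\,\cdot\mid A)$ for the normalized restriction of a measure $m$ to a
set $A$. A partition $\zeta$ is \emph{measurable} if it is generated by
countably many Borel sets, and $\mu^\zeta_x$ denotes the Rokhlin conditional
measure on the atom $\zeta(x)$. Such a partition is \emph{subordinate} to
$\cW^*$ if, almost surely, $\zeta(x)$ is a bounded neighborhood of $x$ in
$\cW^*(x)$. Cutting a fine finite partition with null boundary along plaques
gives one with arbitrarily small atoms.

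The disintegration of an invariant probability $\mu$ along $\cW^*$ is obtained
by gluing the conditional measures of subordinate partitions with larger and
larger atoms (see for instance~\cite[Section~3]{AVW}). It is a measurable family
of Radon measures $\mu^*_x$ on the leaves $\cW^*(x)$, with the usual properties:
\begin{itemize}
\item[(M1)] On an invariant set of full measure, $x$ lies in the support of
$\mu^*_x$, one has $f_*\mu^*_x\propto\mu^*_{fx}$, and $\mu^*_x\propto\mu^*_y$
when $y\in\cW^*(x)$. If $\zeta$ is subordinate to $\cW^*$, then
$\mu^\zeta_x=\mu^*_x(\,\cdot\mid\zeta(x))$ almost surely.
\item[(M2)] A measurable set is $\mu$-null if and only if it is $\mu^*_x$-null
for almost every $x$.
\item[(M3)] (Transitivity.) The following holds for almost every $x$ and for
$*\in\{c,u\}$. If $R\subset\cW^{cu}(x)$ is a bounded Borel set with
$\mu^{cu}_x(R)>0$, on which the leaves of $\cW^*$ induce a measurable partition,
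then the conditional measures of $\mu^{cu}_x(\,\cdot\mid R)$ for this partition
are the $\mu^*_y(\,\cdot\mid R)$.
\end{itemize}

\subsubsection{Unstable entropy}
There is a measurable partition $\xi$ subordinate to $\cW^u$, with atoms of
diameter at most $1$, such that the partitions $\xi_n=f^{-n}\xi$, $n\in\ZZ$,
satisfy $\xi_{n+1}(x)\subset\xi_n(x)$. By definition,
\begin{equation}\label{e.hu}
h^u(f,\mu)=-\int\log\mu^\xi_x(\xi_1(x))\,d\mu(x),
\end{equation}
and this number does not depend on $\xi$. See~\cite{LS,LY}, and~\cite{HHW,Ya}
for the $C^1$ setting. For $n\geq0$ and almost every $x$,
\begin{equation}\label{e.xi}
\operatorname{diam}\xi_n(x)\leq\lambda^n\qquad\text{and}\qquad
\bigcup_{k\geq0}\xi_{-k}(x)=\cW^u(x).
\end{equation}
Indeed, by Poincar\'e recurrence there is $r>0$ such that
$\xi(f^{-k}x)\supset B^u_r(f^{-k}x)$ for infinitely many $k\geq 0$, and then
$\xi_{-k}(x)\supset B^u_{\lambda^{-k}r}(x)$.

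\section{Global holonomies and an invariant pseudo-distance}\label{s.holonomy}

From now on $f$ is quasi-isometric in the center and $\mu$ is an invariant
probability. This section proves Theorem~\ref{t.holonomy} and introduces the
coordinates used in the rest of the paper.

\subsection{Sliding a center arc}
A center arc of bounded length can be pushed a little along $\cW^u$ with almost
no change in its length.

\begin{lemma}\label{l.slide}
For any $\ell,\varepsilon>0$ there is $\delta>0$ such that, if
$d^c(x,y)\leq\ell$ and $d^u(x,x')<\delta$, then some point $y'$ satisfies
$$d^u(y,y')<\varepsilon\qquad\text{and}\qquad d^c(x',y')<d^c(x,y)+\varepsilon.$$
\end{lemma}
\begin{proof}
For $\ell\leq\varepsilon_1/2$, take $y'=[y,x']$. Since $[y,x]=y$, both
inequalities follow from the uniform continuity of the functions in (G2). If the
lemma holds for $\ell$ and all $\varepsilon$, then it holds for $2\ell$: apply
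it from $x$ to a $d^c$-midpoint of $x$ and $y$, and then from this midpoint
to~$y$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.holonomy}}
\emph{Existence of the intersection.}
Write $x\sim y$ if $\cW^c(x)\cap\cW^u(y)$ contains a point $z$. In this case
$d^c(f^{-n}z,f^{-n}x)$ is bounded by~\eqref{e.qi}, and
$d^u(f^{-n}z,f^{-n}y)\to0$ as $n\to+\infty$. For $n$ large, Lemma~\ref{l.slide}
gives a point of $\cW^u(f^{-n}x)\cap\cW^c(f^{-n}y)$, hence $y\sim x$. This says
that the relations ``same center leaf'' and ``same unstable leaf'' commute, so
their composition $\sim$ is an equivalence relation. By (G2) its classes are
open in the leaves of $\cW^{cu}$. By connectedness they are these leaves.

\smallskip
\emph{Uniqueness.}
Let $Z(\ell,s)$ be the set of points $x$ whose closed center ball of radius
$\ell$ contains two points $y\neq z$ with $d^u(y,z)\leq s$. It is
$\sigma$-compact.

For each $\ell$, the intersection $\bigcap_{s>0}Z(\ell,s)$ is empty. Otherwise
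some closed center ball would contain points $y_k\neq z_k$ with
$d^u(y_k,z_k)\to0$. This ball is compact, so its inclusion in $M$ is a
homeomorphism onto its image, and $d^c(y_k,z_k)\to0$. This is impossible, since
$B^u_{\varepsilon_0}(y_k)\cap B^c_{\varepsilon_0}(y_k)=\{y_k\}$ by (G2).

By~\eqref{e.qi}, $f^{-n}Z(\ell,s)\subset Z(K_0\ell+c_0,\lambda^ns)$ for
$n\geq0$. Therefore
$$\mu(Z(\ell,s))\leq\lim_{n\to+\infty}\mu\big(Z(K_0\ell+c_0,\lambda^ns)\big)=0.$$
The Borel set $X=M\setminus\bigcup_{k\geq1}Z(k,k)$ thus has full measure. It is
the union of the center leaves which meet each unstable leaf at most once, so it
is invariant.

\smallskip
\emph{Continuity.}
The map $\fh=\fh^u_{x,y}$ is now well defined, with inverse $\fh^u_{y,x}$. Given
$z\in\cW^c(x)$, choose $n$ with $d^u(f^{-n}z,f^{-n}\fh(z))<\varepsilon_1/2$. For
$w$ near $z$ in $\cW^c(x)$, uniqueness gives
$\fh(w)=f^n[f^{-n}w,f^{-n}\fh(z)]$. By (G2), $\fh$ is continuous at $z$.
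\qed

\subsection{The asymptotic center distance}
For $y\in\cW^c(x)$ we set
$$D(x,y)=\limsup_{n\to+\infty}d^c(f^{-n}x,f^{-n}y).$$
This Borel function is a pseudo-distance on each center leaf. From its
definition and from~\eqref{e.qi},
\begin{equation}\label{e.D}
D(fx,fy)=D(x,y),\qquad K_0^{-1}d^c-c_0\leq D\leq K_0d^c+c_0.
\end{equation}

\begin{lemma}\label{l.D}
The holonomies $\fh^u_{x,y}$ of Theorem~\ref{t.holonomy} preserve $D$.
\end{lemma}
\begin{proof}
Let $z,w\in\cW^c(x)$ have images $z',w'$ and let $\varepsilon>0$. For all large
$n$, Lemma~\ref{l.slide} applies to $f^{-n}z$, $f^{-n}w$, $f^{-n}z'$ with
$\ell=K_0d^c(z,w)+c_0$. The point it provides lies in
$\cW^c(f^{-n}z')\cap\cW^u(f^{-n}w)$, so it is $f^{-n}w'$. Hence
$D(z',w')\leq D(z,w)+\varepsilon$. Let $\varepsilon\to0$, then exchange $x$
and~$y$.
\end{proof}

\subsection{Product coordinates}\label{ss.coordinates}
For $x\in X$, let $L=X\cap\cW^{cu}(x)$. Let $L^c$ be the set of unstable leaves
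contained in $\cW^{cu}(x)$, and let $L^u$ be the set of center leaves contained
in $L$. By Theorem~\ref{t.holonomy}, the map
$$L\to L^c\times L^u,\qquad y\mapsto(y^c,y^u):=(\cW^u(y),\cW^c(y))$$
is a bijection. For each $y\in L$, it identifies $\cW^c(y)$ with $L^c$ and
$X\cap\cW^u(y)$ with $L^u$. The resulting bijection
$L\to\cW^c(y)\times(X\cap\cW^u(y))$ has a Borel graph, hence is a Borel
isomorphism. So $L=L^c\times L^u$ is a product of standard Borel spaces. In
these coordinates:
\begin{itemize}
\item[--] each holonomy $\fh^u_{x,y}$ is the identity of $L^c$;
\item[--] $D$ is a finite pseudo-distance on $L^c$, by Lemma~\ref{l.D};
\item[--] $f\colon L\to f(L)$ is a product map whose first factor preserves $D$.
\end{itemize}
By (M2), almost all the measures $\mu^u_x$ and $\mu^{cu}_x$ are carried by $X$.
We will thus regard $\mu^c_x$, $\mu^u_x$, $\mu^{cu}_x$ as measures on $L^c$,
$L^u$, $L^c\times L^u$, and the atoms $\xi_n(x)$, intersected with $X$, as
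subsets of $L^u$. Finally we define the $D$-balls
$$C_t(x)=\{c\in L^c:\ D(x^c,c)<t\}.$$
They increase to $L^c$ as $t\to+\infty$.

\section{Entropy of rectangles}\label{s.entropy}

In this section $\mu$ is ergodic and $t>c_0$ is a fixed integer. We prove the
next proposition, which is the only place where the entropy is used.

\begin{proposition}\label{p.marginal}
If $h(f,\mu)=h^u(f,\mu)$, then for almost every $x$,
$$\mu^{cu}_x\big(C_t(x)\times\cdot\,\big)\propto\mu^u_x
\qquad\text{as measures on }L^u.$$
\end{proposition}

\subsection{An equivariant family of rectangles}
For $x\in X$ and $n\in\ZZ$, let
$$R_n(x)=C_t(x)\times\xi_n(x)\subset L.$$

\begin{lemma}\label{l.rectangle}
For almost every $x$ and every $n\in\ZZ$:
\begin{enumerate}[(i)]
\item $R_n(x)=f^{-n}R_0(f^nx)$, and $R_n(y)=R_n(x)$ for all
$y\in X\cap\xi_n(x)$.
\item $R_n(x)$ is bounded in $\cW^{cu}(x)$ and contains $X\cap B^{cu}_r(x)$ for
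some $r>0$. In particular $0<\mu^{cu}_x(R_n(x))<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) holds because $f$ is a product map preserving $D$, and because $C_t(x)$
only depends on $x^c=\cW^u(x)$.

For (ii), let $y\in L$ and let $z$ be the point of $\cW^u(x)\cap\cW^c(y)$. Then
$y\in R_n(x)$ if and only if $z\in\xi_n(x)$ and $D(z,y)<t$. In that case
$d^c(z,y)\leq K_0(t+c_0)$ by~\eqref{e.D}, so $R_n(x)$ is bounded. If $y$ is
close enough to $x$ in $\cW^{cu}(x)$, then $z=[x,y]$, and both $d^u(x,z)$ and
$d^c(z,y)$ are small by (G2). Hence $z\in\xi_n(x)$ and
$D(z,y)\leq K_0d^c(z,y)+c_0<t$.
\end{proof}

We may therefore define the probability measure
$$\theta_x=\mu^{cu}_x(\,\cdot\mid R_0(x))$$
and its marginals, $\theta^c_x$ on $C_t(x)$ and $\theta^u_x$ on $\xi(x)$. They
depend measurably on $x$, since the condition $y\in R_0(x)$ and the intersection
point of $\cW^u(x)$ with $\cW^c(y)$ are Borel in $(x,y)$. By
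Lemma~\ref{l.rectangle}(i) and (M1), they are almost surely constant on the
atoms of $\xi$. We are going to compare $\theta^u_x$ with $\mu^\xi_x$ through
the functions
$$p(x)=\theta^u_x(\xi_1(x)),\qquad q(x)=\mu^\xi_x(\xi_1(x)),$$
which take their values in $(0,1]$ almost surely. Again by
Lemma~\ref{l.rectangle}(i) and (M1),
$$p(f^kx)=\frac{\mu^{cu}_x(R_{k+1}(x))}{\mu^{cu}_x(R_k(x))},\qquad
q(f^kx)=\frac{\mu^u_x(\xi_{k+1}(x))}{\mu^u_x(\xi_k(x))}.$$
The products telescope: for $n\geq1$,
\begin{equation}\label{e.cocycle}
\prod_{k=0}^{n-1}p(f^kx)=\frac{\mu^{cu}_x(R_n(x))}{\mu^{cu}_x(R_0(x))}
=\theta^u_x(\xi_n(x)),\qquad
\prod_{k=0}^{n-1}q(f^kx)=\mu^\xi_x(\xi_n(x)).
\end{equation}

\subsection{Upper bound on the decay rate}
The rectangle $R_n(x)$ contains a center-unstable Bowen ball for infinitely many
$n$. This gives the following estimate.

\begin{lemma}\label{l.upper}
$\displaystyle-\int\log p\,d\mu\leq h(f,\mu)$.
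\end{lemma}
\begin{proof}
By Lemma~\ref{l.rectangle}(ii), there is $r>0$ with $r\max\|Df\|<\varepsilon_0$
such that
$$G=\{x\in X:\ X\cap B^{cu}_r(x)\subset R_0(x)\}$$
has positive measure. (This set is $\mu$-measurable, since $X\setminus G$ is the
projection of a Borel set.) Let $\zeta$ be a partition subordinate to $\cW^{cu}$
whose atoms have diameter less than $r$. Let $\cP$ be a finite Borel partition
of $M$ into sets of $d$-diameter less than $r/2$, and set
$\cP_n=\bigvee_{k=0}^nf^{-k}\cP$.

If $y\in\zeta(x)\cap\cP_n(x)$, then $d^{cu}(f^kx,f^ky)<r$ for $0\leq k\leq n$.
Indeed, if this holds at a time $k<n$, the distance at time $k+1$ is less than
$\varepsilon_0$, hence less than $r$ by (G1). Consequently,
\begin{equation}\label{e.bowen}
f^nx\in G\quad\Longrightarrow\quad X\cap\zeta(x)\cap\cP_n(x)\subset R_n(x).
\end{equation}

For $P\in\cP_n$, the set $E_P=\{x:\mu^\zeta_x(P)<n^{-2}\mu(P)\}$ is a union of
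atoms of $\zeta$, so
$\mu(P\cap E_P)=\int_{E_P}\mu^\zeta_x(P)\,d\mu\leq n^{-2}\mu(P)$. We sum over
$P$ and apply the Borel--Cantelli lemma: for almost every $x$ and all large $n$,
$$\mu^\zeta_x(\cP_n(x))\geq n^{-2}\mu(\cP_n(x)).$$
Almost every forward orbit visits $G$ infinitely often. So by~\eqref{e.bowen},
for infinitely many $n$,
$$\mu^{cu}_x(R_n(x))\geq n^{-2}\,\mu^{cu}_x(\zeta(x))\,\mu(\cP_n(x)).$$
We now use~\eqref{e.cocycle}, Birkhoff's theorem for the non-negative function
$-\log p$, and the Shannon--McMillan--Breiman theorem. At almost every $x$,
\begin{align*}
-\int\log p\,d\mu&=\lim_{n\to+\infty}-\tfrac1n\log\mu^{cu}_x(R_n(x))\\
&\leq\lim_{n\to+\infty}-\tfrac1n\log\mu(\cP_n(x))\leq h(f,\mu).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition~\ref{p.marginal}}
The entropy of a $C^1$ diffeomorphism is finite. So Lemma~\ref{l.upper},
formula~\eqref{e.hu} and the hypothesis give
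$$\int\log\frac pq\,d\mu\geq h^u(f,\mu)-h(f,\mu)=0.$$
On the other hand, $\theta^u_y=\theta^u_x$ for $\mu^\xi_x$-almost every $y$.
Summing over the atoms $P$ of $\xi_1$ with $\mu^\xi_x(P)>0$, we get
$$\int\frac pq\,d\mu^\xi_x
=\sum_P\frac{\theta^u_x(P)}{\mu^\xi_x(P)}\,\mu^\xi_x(P)\leq1.$$
Hence $\int\big(\frac pq-1-\log\frac pq\big)\,d\mu\leq0$. Since $s-1-\log s>0$
for $s\neq1$, we conclude that $p=q$ almost everywhere.

By~\eqref{e.cocycle}, for almost every $x$ and all $n\geq1$, the probabilities
$\theta^u_x$ and $\mu^\xi_x$ agree on each atom of $\xi_n$ with positive
$\mu^\xi_x$-measure. These atoms have total mass $1$ for $\mu^\xi_x$, hence also
for $\theta^u_x$, and their diameter is at most $\lambda^n$. So the two measures
give the same integral to every continuous function on $M$:
\begin{equation}\label{e.marginal}
\theta^u_x=\mu^\xi_x\qquad\text{for almost every }x.
\end{equation}

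Apply this at $f^{-n}x$ and push forward by $f^n$. The measures
$\mu^{cu}_x(C_t(x)\times\cdot\,)$ and $\mu^u_x$ are then proportional on
$\xi_{-n}(x)$ for each $n\geq0$. The factor does not depend on $n$, as one sees
by evaluating on $\xi(x)$, and the sets $\xi_{-n}(x)$ increase to $L^u$
by~\eqref{e.xi}.
\qed

\section{Product structure of the center-unstable measures}\label{s.product}

We now assume that $\mu$ is ergodic and that $h(f,\mu)=h^u(f,\mu)$. We keep the
notations of Section~\ref{s.entropy}, for an arbitrary integer $t>c_0$.

\subsection{Absolute continuity}
Using Proposition~\ref{p.marginal} for all radii at once allows us to compare
different unstable leaves.

\begin{lemma}\label{l.ac}
For almost every $x$, one has $\theta_x\ll\theta^c_x\otimes\theta^u_x$.
\end{lemma}
\begin{proof}
Almost every $y$ satisfies Proposition~\ref{p.marginal} for all integers
$t>c_0$. Since the balls $C_t(y)$ exhaust $L^c$, for any Borel set
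$A\subset L^u$,
$$\mu^u_y(A)=0\iff\mu^{cu}_y(L^c\times A)=0.$$
By (M1), the right hand side depends only on the center-unstable leaf of $y$.
By (M2), for almost every $x$ and $\mu^{cu}_x$-almost every $y$, the measures
$\mu^u_y$ and $\mu^u_x$ on $L^u$ are therefore equivalent.

By (M3), the conditional measures of $\theta_x$ on the fibers
$\{c\}\times\xi(x)$ are normalized restrictions of such measures $\mu^u_y$. So
they are absolutely continuous with respect to $\mu^u_x(\,\cdot\mid\xi(x))$,
which is $\theta^u_x$ by~\eqref{e.marginal}. The lemma follows from Fubini's
theorem.
\end{proof}

\subsection{From absolute continuity to independence}
The invariance of $\mu$ now forces the density to be constant.

\begin{proposition}\label{p.product}
For almost every $x$, one has $\theta_x=\theta^c_x\otimes\theta^u_x$.
\end{proposition}
\begin{proof}
Consider the measurable function given by the total variation norm
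$$\varphi(x)=\|\theta_x-\theta^c_x\otimes\theta^u_x\|\in[0,2].$$
Fix a typical point $x$ and write $a=\theta^c_x$ and $b=\theta^u_x=\mu^\xi_x$.
By Lemma~\ref{l.ac}, $\theta_x=\rho\cdot(a\otimes b)$ for some
$\rho\in L^1(a\otimes b)$. Up to a $b$-null set, each $\xi_n$, $n\geq0$, cuts
$\xi(x)$ into countably many atoms of positive measure. We set
$$\rho_n(c,u)=\frac1{b(P)}\int_P\rho(c,v)\,db(v),$$
where $P$ is the atom which contains $u$. These partitions increase and their
diameters go to zero. By martingale convergence, $\rho_n\to\rho$ in
$L^1(a\otimes b)$.

Let $P$ be one of these atoms and $b_P=b(\,\cdot\mid P)$. The normalized
restriction of $\theta_x$ to $C_t(x)\times P$ is $\rho\cdot(a\otimes b_P)$. Its
second marginal is $b_P$, and the product of its two marginals is
$\rho_n\cdot(a\otimes b_P)$. For $b$-almost every $y\in P$ we have
$C_t(x)\times P=R_n(y)$, and $f^n$ sends this normalized restriction to
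$\theta_{f^ny}$, by Lemma~\ref{l.rectangle}(i) and (M1). Since $f^n$ is a
bijective product map,
$$\varphi(f^ny)=\int|\rho-\rho_n|\,d(a\otimes b_P).$$
Multiplying by $b(P)$ and summing over $P$ gives
$$\int\varphi\circ f^n\,d\mu^\xi_x=\|\rho-\rho_n\|_{L^1(a\otimes b)}
\xrightarrow[n\to+\infty]{}0.$$
We integrate over $x$. By dominated convergence,
$\int\varphi\circ f^n\,d\mu\to0$. But this integral equals $\int\varphi\,d\mu$
for every $n$. Hence $\varphi=0$ almost everywhere.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $x$ be a typical point and $m=\mu^{cu}_x$. Apply Proposition~\ref{p.product}
at $f^{-n}x$ and push forward by $f^n$. For all integers $t>c_0$ and $n\geq0$,
the restriction of $m$ to $C_t(x)\times\xi_{-n}(x)$ is then a product measure.
Let $C\times U$ be the smallest of these rectangles. The identity
$$m(A\times B)\;m(C\times U)=m(A\times U)\;m(C\times B)$$
holds whenever $A\times B$ lies in one of them. They increase to
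$L^c\times L^u$, so it holds for all Borel sets $A\subset L^c$ and
$B\subset L^u$. Thus $m\propto\alpha\otimes\beta$, where
$\alpha=m(\,\cdot\times U)$ and $\beta=m(C\times\cdot\,)$.

By (M3), applied to each of these rectangles, $\mu^c_y\propto\alpha$ and
$\mu^u_y\propto\beta$ for $m$-almost every $y$. So the measurable condition
\begin{equation}\label{e.product}
\mu^{cu}_y\propto\mu^c_y\otimes\mu^u_y
\end{equation}
holds for $\mu^{cu}_x$-almost every $y$. By (M2), it holds for $\mu$-almost
every $y$.

Consider the full measure subset of $X$ where (M1) and~\eqref{e.product} hold.
If two of its points $x,y$ lie in the same center-unstable leaf, then
$\mu^c_x\otimes\mu^u_x\propto\mu^c_y\otimes\mu^u_y$. The four factors are
non-zero and $\sigma$-finite, so $\mu^c_x\propto\mu^c_y$ as measures on $L^c$.
Since $\fh^u_{x,y}$ is the identity of $L^c$, this means that
$(\fh^u_{x,y})_*\mu^c_x\propto\mu^c_y$.
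\qed

\end{document}
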